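\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{\mathsf{E}}

\title{A short proof of the decomposition theorem for the quantities $D^{+}$, $D^\times$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov proved that every finite set $A\subset\R$ has a partition $A=B\sqcup C$ in which $D^+(B)$ and $D^\times(C)$ are at most $|A|^{3/5}$, up to logarithms, and Shakan lowered the exponent to $1/2$. We obtain the exponent $1/2$ in one step, by taking a partition which minimizes a simple functional. The proof is elementary and self-contained, with no dyadic pigeonholing and no iteration. We also show that no exponent below $1/3$ is possible.
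}

\section{Introduction}
\label{sec:introduction}

For finite sets $A,B\subset\R$ write
$$
A+B=\{a+b : a\in A,\ b\in B\}\,,\qquad AB=\{ab : a\in A,\ b\in B\}\,,
$$
and define $A-B$ and $A/B$ likewise, omitting division by zero. Erd\H{o}s and Szemer\'edi \cite{ES} discovered that $A+A$ and $AA$ cannot both be small. The corresponding statement for the {\it energies} $\E^+(A)$ and $\E^\times(A)$, which count the solutions in $A$ of $a_1+a_2=a_3+a_4$ and of $a_1a_2=a_3a_4$, is false: both are large for the union of an arithmetic and a geometric progression. Balog and Wooley \cite{BW} saw that one should first split the set.

\begin{theorem}[Balog--Wooley]
\label{t:BW}
Every finite set $A\subset\R$ has a partition $A=B\sqcup C$ with
$$
\max\{\E^+(B),\E^\times(C)\}\lesssim |A|^{3-2/33}\,.
$$
\end{theorem}

In such estimates $|A|\ge2$. The symbol $\ll$ hides an absolute constant, and $\lesssim$ hides a fixed power of $\log|A|$ as well. Logarithms are natural.

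The saving $2/33$ was increased in \cite{KS}, \cite{RSS}, \cite{Shakan}, \cite{Xue}. Shkredov \cite[Theorem 4]{Shkredov} found a decomposition for the quantities $D^+$, $D^\times$, which control the intersections of a set with the translates and the dilates of every other set (see Definition \ref{def:D}).

\begin{theorem}[Shkredov]
\label{t:Shkredov}
Every finite set $A\subset\R$ has a partition $A=B\sqcup C$ with
\begin{equation}\label{f:Shkredov}
\max\{D^+(B),D^\times(C)\}\lesssim |A|^{1-\delta}\,,
\end{equation}
where $\delta=2/5$. The assertion is false for every $\delta>3/4$.
\end{theorem}

The closest later work is that of Shakan \cite[Theorem 1.11]{Shakan}, who proved (\ref{f:Shkredov}) with $\delta=1/2$. Our purpose is to give a short proof of the following statement, which contains both halves of Theorem \ref{t:Shkredov} and recovers Shakan's exponent.

\begin{theorem}
\label{t:main}
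Every finite set $A\subset\R$ has a partition $A=B\sqcup C$ with
\begin{equation}\label{f:main}
D^+(B)\le 8|B|^{1/2}\,,\qquad D^\times(C)\ll |C|^{1/2}\log^3|A|\,.
\end{equation}
On the other hand, for each integer $k\ge4$ there is a set $A\subset\N$ of size $k^3$ all of whose partitions $A=B\sqcup C$ satisfy
\begin{equation}\label{f:main_lower}
\max\{D^+(B),D^\times(C)\}\ge 2^{-10}|A|^{1/3}\,.
\end{equation}
Thus (\ref{f:Shkredov}) holds with $\delta=1/2$ and fails for every $\delta>2/3$.
\end{theorem}

The proofs in \cite{Shkredov} and \cite{Shakan} follow a scheme from \cite{BW}, \cite{KS}. From a set with large $D^\times$ one extracts, by dyadic pigeonholing, a piece to which the Szemer\'edi--Trotter theorem applies, so that the piece has small $D^+$. The extraction is iterated and the pieces are reassembled. In \cite{Shakan} this yields two large subsets, and a second iteration yields the partition. Bloom \cite{Bloom} gave a streamlined and more general version of Shakan's argument, with the same pigeonholing and iterated extraction, and Lewko \cite{Lewko} has recently used that version over other fields.

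We do not build the partition piece by piece. We define a subadditive quantity $\|S\|_+$ with $|S|D^+(S)\le\|S\|_+^3$ and choose $B,C$ so that
$$
\|B\|_+ + |C|^{1/2}
$$
is as small as possible. Nothing is gained by moving $B$ into $C$, and this bounds $D^+(B)$. Nothing is gained by moving a part of $C$ into $B$, and this bounds $D^\times(C)$. The only link between sums and products that we need is a bound for the number of solutions of $x+y=uv$. We prove it directly, so even the Szemer\'edi--Trotter theorem is not quoted.

The ingredients in section \ref{sec:preliminaries} are essentially known and are credited there, and the set in (\ref{f:main_lower}) is the example of Balog and Wooley. Our contribution is the extremal choice of the partition, which is in the general spirit of Petridis' proof \cite{Petridis} of the Pl\"unnecke inequalities. Theorem \ref{t:main} is proved in section \ref{sec:proof}. The last section is a supplement, in which a variant of the argument removes the logarithm from (\ref{f:main}).

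\section{Notation}
\label{sec:notation}

Capital letters $A,B,C,S,U,V,X,Y$ denote finite sets of real numbers, and $\R^*=\R\setminus\{0\}$. Let $r_{X+Y}(s)$ be the number of pairs $(x,y)\in X\times Y$ with $x+y=s$, and let $r_{UV}(s)$ be the number of pairs $(u,v)\in U\times V$ with $uv=s$. Put
\begin{equation}\label{f:norms}
\|S\|_+ := \sup_{X,Y}\frac{\sum_{s\in S} r_{X+Y}(s)}{(|X||Y|)^{2/3}}\,,
\qquad
\|S\|_\times := \sup_{U,V}\frac{\sum_{s\in S} r_{UV}(s)}{(|U||V|)^{2/3}}\,,
\end{equation}
where $X,Y\subset\R$ and $U,V\subset\R^*$ are nonempty. Since $r_{X+Y}(s)\le\min\{|X|,|Y|\}$ and $r_{UV}(s)\le\min\{|U|,|V|\}$, both quantities are at most $|S|$. As suprema of sums over $S$, both are subadditive:
\begin{equation}\label{f:subadditive}
\|S\cup S'\|\le\|S\|+\|S'\|\,.
\end{equation}
This is the counterpart of the union lemma \cite[Lemma 2.4]{Shakan}.

\section{Preliminaries}
\label{sec:preliminaries}

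We use the definitions of \cite{Shkredov}.

\begin{definition}
\label{def:D}
For a finite set $S\subset\R$, let $D^+(S)$ be the least $D\ge0$ such that
$$
|\{y\in S-X : |S\cap(X+y)|\ge\tau\}|\le\frac{D|S||X|^2}{\tau^3}
$$
for all finite $X\subset\R$ and all real $\tau\ge1$. The number $D^\times(S)$ is defined in the same way, with the set $\{y\in S/X : |S\cap yX|\ge\tau\}$ on the left.
\end{definition}

In particular, both numbers vanish for the empty set. They are controlled by the quantities (\ref{f:norms}); compare the description through operator norms in \cite{Shakan}.

\begin{lemma}
\label{l:D}
We have $|S|D^+(S)\le\|S\|_+^3$. If $0\notin S$, then also $|S|D^\times(S)\le\|S\|_\times^3$.
\end{lemma}

\begin{proof}
Given $X$ and $\tau$, let $Y$ be the set counted in Definition \ref{def:D}, which we may assume nonempty. Then
$$
\tau|Y|\le\sum_{y\in Y}|S\cap(X+y)|=\sum_{s\in S}r_{X+Y}(s)\le\|S\|_+(|X||Y|)^{2/3}\,,
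$$
so $|Y|\le\|S\|_+^3|X|^2\tau^{-3}$. In the multiplicative case $0\notin Y$, and deleting $0$ from $X$ does not change $Y$, so the same computation applies.
\end{proof}

The next lemma is a case of the Szemer\'edi--Trotter theorem \cite{SzT}, of the kind first applied to sums and products by Elekes \cite{Elekes}. It is well known that for Cartesian products one can simply cut the factors into blocks of consecutive elements; see \cite{Solymosi}, \cite{SolymosiTardos} for arguments of this type.

\begin{lemma}
\label{l:incidence}
For all nonempty finite sets $X,Y\subset\R$ and $U,V\subset\R^*$,
$$
\sum_s r_{X+Y}(s)\,r_{UV}(s)\le 5\,(|X||Y||U||V|)^{2/3}\,.
$$
\end{lemma}

\begin{proof}
The sum is the number $I$ of solutions of $x+y=uv$. Put $P=|U||X|$ and $L=|V||Y|$. By symmetry we may assume that $P\ge L$. Now $I$ is the number of incidences between the $P$ points $(u,x)\in U\times X$ and the $L$ distinct lines $x=vu-y$, where $(v,y)\in V\times Y$. None of these lines is horizontal or vertical.

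Let $k$ be a positive integer. Cut $U$ into $k$ blocks of at most $\lceil|U|/k\rceil$ consecutive elements, allowing empty blocks, and cut $X$ similarly. This divides $U\times X$ into $k^2$ cells. Each line is the graph of a monotone function, so it meets at most $2k-1$ cells. If a line contains $m\ge1$ points of a cell, we use the bound $m\le1+\binom m2$. Two points lie on at most one of our lines, and then they differ in both coordinates. Any given point differs in both coordinates from at most $(|U|/k)(|X|/k)=P/k^2$ points of its own cell. Summing over the lines and the cells they meet, we get
$$
I\le 2kL+P^2/k^2\,.
$$
Take $k=\lceil(P^2/L)^{1/3}\rceil\le2(P^2/L)^{1/3}$. The two terms are then at most $4(PL)^{2/3}$ and $(PL)^{2/3}$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}
\label{sec:proof}

We start with the decomposition.

\begin{proof}[Proof of (\ref{f:main})]
Among the partitions $A=B\sqcup C$ with $0\notin C$, choose one which minimizes
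$$
\|B\|_+ +\sqrt{|C|}\,.
$$
An empty part satisfies its bound trivially, so in estimating either part we assume that it is nonempty.

Comparison with the partition $(A\cap\{0\})\sqcup(A\setminus\{0\})$ gives
$$
\|B\|_+\le 1+\sqrt{|A|}-\sqrt{|C|}\le1+\sqrt{|B|}\le2\sqrt{|B|}\,.
$$
By Lemma \ref{l:D}, $D^+(B)\le8|B|^{1/2}$.

Now put $n=|C|$ and let $S\subseteq C$. By (\ref{f:subadditive}) and comparison with the partition $(B\cup S)\sqcup(C\setminus S)$,
\begin{equation}\label{f:subsets}
\|S\|_+\ge\|B\cup S\|_+-\|B\|_+\ge\sqrt n-\sqrt{n-|S|}\ge\frac{|S|}{2\sqrt n}\,.
\end{equation}
Fix nonempty $U,V\subset\R^*$ and list the elements of $C$ so that $r_{UV}(c_1)\ge\dots\ge r_{UV}(c_n)$. On the set $S_j=\{c_1,\dots,c_j\}$ we have $r_{UV}\ge r_{UV}(c_j)$. Hence, by Lemma \ref{l:incidence}, for all nonempty $X,Y$,
$$
r_{UV}(c_j)\sum_{s\in S_j}r_{X+Y}(s)\le5\,(|X||Y|)^{2/3}(|U||V|)^{2/3}\,,
$$
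that is,
\begin{equation}\label{f:popular}
r_{UV}(c_j)\,\|S_j\|_+\le5\,(|U||V|)^{2/3}\,.
\end{equation}
Since $\|S_j\|_+\ge j/(2\sqrt n)$ by (\ref{f:subsets}), it follows that
$$
\sum_{j=1}^n r_{UV}(c_j)\le10\sqrt n\,(|U||V|)^{2/3}\sum_{j=1}^n\frac1j\,.
$$
The sets $U,V$ were arbitrary, so $\|C\|_\times\le10\sqrt n\,(1+\log n)$. By Lemma \ref{l:D}, $D^\times(C)\le10^3\,n^{1/2}(1+\log n)^3$.
\end{proof}

Inequality (\ref{f:popular}) is a form of the observation of Konyagin and Shkredov \cite[Lemma 13]{KS} that a set of popular products has little additive structure.

\bigskip

We turn to the lower bound. In \cite{Shkredov} it is deduced from the third energies of a variant of the example in \cite{BW}. Testing Definition \ref{def:D} directly on two progressions is quicker and gives the exponent $1/3$ in place of $1/4$.

\begin{proof}[Proof of (\ref{f:main_lower})]
Put $m=k^2$ and
$$
A=\{2^jp : 0\le j<k,\ p=1,3,\dots,2m-1\}\,.
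$$
Then $|A|=km=k^3$. We view $A$ as a table with $k$ rows ($j$ fixed) and $m$ columns ($p$ fixed). It is enough to show that every $S\subseteq A$ with $|S|\ge km/2$ has both $D^+(S)$ and $D^\times(S)$ at least $2^{-10}k$.

Some row, say the one with index $j$, contains at least $m/2$ elements of $S$. Let $X=2^j\cdot\{1,3,\dots,4m-1\}$, so that $|X|=2m$. The row lies in $X+y$ for each of the $m$ numbers $y=-2^{j+1}t$, $t=0,\dots,m-1$. Taking $\tau=m/2$, we get
$$
D^+(S)\ge\frac{m\,(m/2)^3}{km\,(2m)^2}=\frac{k}{32}\,.
$$

At least $m/4$ columns contain at least $k/4$ elements of $S$ each, since otherwise $|S|<km/4+km/4$. Let $X=\{1,2,4,\dots,2^{2k-1}\}$, so that $|X|=2k$. The column with index $p$ lies in $yX$ for each of the $k$ numbers $y=2^{-t}p$, $t=0,\dots,k-1$. Different pairs $(p,t)$ give different $y$, because $p$ is odd. Taking $\tau=k/4\ge1$, we get
$$
D^\times(S)\ge\frac{(km/4)\,(k/4)^3}{km\,(2k)^2}=\frac{k}{2^{10}}\,.
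$$
This gives (\ref{f:main_lower}), and Theorem \ref{t:main} is proved.
\end{proof}

\section{Another proof of the decomposition and further remarks}
\label{sec:remarks}

The logarithm in (\ref{f:main}) comes from the harmonic sum. It disappears if an element may be moved from $C$ to $B$ fractionally, at the price of a short induction. The first step is a convexity argument of a standard kind; compare the decompositions by duality in \cite{Gowers}.

\begin{proposition}
\label{p:fractional}
Every nonempty finite set $A\subset\R^*$ has a partition $A=B\sqcup C$ with $\max\{\|B\|_+,\|C\|_\times\}\le\sqrt{5|A|}$.
\end{proposition}

\begin{proof}
For $w:A\to[0,\infty)$ define $\|w\|_+$ as in (\ref{f:norms}), with numerator $\sum_{a\in A}w(a)r_{X+Y}(a)$. This functional is monotone, subadditive and positively homogeneous. It is continuous, since $\big|\|w\|_+-\|w'\|_+\big|\le\sum_a|w(a)-w'(a)|$. Put $\la=\sqrt{5/|A|}$ and let $w$ minimize
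$$
\Psi(w)=\|w\|_+-\la\sum_{a\in A}w(a)
$$
on the cube $[0,1]^A$. Let $B=\{a : w(a)=1\}$ and $C=A\setminus B$. From $\Psi(w)\le\Psi(0)=0$ we get $\|B\|_+\le\|w\|_+\le\la|A|=\sqrt{5|A|}$.

Given nonempty $U,V\subset\R^*$, let $g$ equal $r_{UV}$ on $C$ and zero on $B$. For small $\eps>0$ the function $w+\eps g$ lies in the cube, so
$$
0\le\Psi(w+\eps g)-\Psi(w)\le\eps\Big(\|g\|_+-\la\sum_{c\in C}r_{UV}(c)\Big)\,.
$$
Lemma \ref{l:incidence} gives $\|g\|_+\le5(|U||V|)^{2/3}$. Hence $\|C\|_\times\le5/\la=\sqrt{5|A|}$.
\end{proof}

To replace $|A|$ by the sizes of the parts we halve repeatedly, as in \cite{Shakan}.

\begin{theorem}
\label{t:logfree}
Every finite set $A\subset\R$ has a partition $A=B\sqcup C$ with $0\notin C$ and
$$
D^+(B)\ll|B|^{1/2}\,,\qquad D^\times(C)\ll|C|^{1/2}\,.
$$
\end{theorem}

\begin{proof}
We show by induction on $|A|$ that every finite $A\subset\R^*$ has a partition with $\|B\|_+\le11\sqrt{|B|}$ and $\|C\|_\times\le11\sqrt{|C|}$. This is clear for $A=\emptyset$. Otherwise let $S$ be the larger part in Proposition \ref{p:fractional}, so that $|S|\ge|A|/2$. Then $\|S\|_+\le\sqrt{10|S|}$ or $\|S\|_\times\le\sqrt{10|S|}$. The two cases are symmetric, and we treat the first. Split $A\setminus S=B'\sqcup C$ by the induction hypothesis and put $B=B'\cup S$. Since $|B'|\le|S|$, we have $|B'|\le|B|/2$, and (\ref{f:subadditive}) gives
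$$
\|B\|_+\le\big(11/\sqrt2+\sqrt{10}\,\big)\sqrt{|B|}\le11\sqrt{|B|}\,.
$$

If $0\in A$, we split $A\setminus\{0\}$ and add $0$ to $B$, which increases $\|B\|_+$ by at most $1$. The theorem now follows from Lemma \ref{l:D}.
\end{proof}

Finally, as in \cite{Shkredov}, a decomposition for $D^+$, $D^\times$ gives one for the third energies $\E_3^+(S)=\sum_y|S\cap(S+y)|^3$ and $\E_3^\times(S)=\sum_y|S\cap yS|^3$ (the latter for $0\notin S$). Indeed, $r^3\le\sum_{\tau=1}^r3\tau^2$, so Definition \ref{def:D} with $X=S$ yields
$$
\E_3^+(S)\le3D^+(S)|S|^3\sum_{\tau=1}^{|S|}\frac1\tau\,,
$$
and likewise for $\E_3^\times$. The partition of Theorem \ref{t:logfree} therefore satisfies
$$
\max\{\E_3^+(B),\E_3^\times(C)\}\ll|A|^{7/2}\log|A|\,.
$$

\begin{thebibliography}{99}

\bibitem{BW}
{\sc A.~Balog, T.D.~Wooley, }
{\em A low-energy decomposition theorem, }
Quart. J. Math. {\bf 68} (2017), 207--226.

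\bibitem{Bloom}
{\sc T.F.~Bloom, }
{\em Control and its applications in additive combinatorics, }
arXiv:2501.09470.

\bibitem{Elekes}
{\sc G.~Elekes, }
{\em On the number of sums and products, }
Acta Arith. {\bf 81} (1997), 365--367.

\bibitem{ES}
{\sc P.~Erd\H{o}s, E.~Szemer\'edi, }
{\em On sums and products of integers, }
Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 213--218.

\bibitem{Gowers}
{\sc W.T.~Gowers, }
{\em Decompositions, approximate structure, transference, and the Hahn--Banach theorem, }
Bull. London Math. Soc. {\bf 42} (2010), 573--606.

\bibitem{KS}
{\sc S.V.~Konyagin, I.D.~Shkredov, }
{\em New results on sum--product in $\R$, }
arXiv:1602.03473.

\bibitem{Lewko}
{\sc M.~Lewko, }
{\em A Szemer\'edi--Trotter theorem in arbitrary fields, }
arXiv:2609.27023.

\bibitem{Petridis}
{\sc G.~Petridis, }
{\em New proofs of Pl\"unnecke-type estimates for product sets in groups, }
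Combinatorica {\bf 32} (2012), 721--733.

\bibitem{RSS}
{\sc M.~Rudnev, I.D.~Shkredov, S.~Stevens, }
{\em On the energy variant of the sum-product conjecture, }
arXiv:1607.05053.

\bibitem{Shakan}
{\sc G.~Shakan, }
{\em On higher energy decompositions and the sum--product phenomenon, }
Math. Proc. Cambridge Philos. Soc. {\bf 167} (2019), 599--617; arXiv:1803.04637.

\bibitem{Shkredov}
{\sc I.D.~Shkredov, }
{\em Some remarks on the Balog--Wooley decomposition theorem and quantities $D^+$, $D^\times$, }
arXiv:1605.00266.

\bibitem{Solymosi}
{\sc J.~Solymosi, }
{\em On the number of sums and products, }
Bull. London Math. Soc. {\bf 37} (2005), 491--494.

\bibitem{SolymosiTardos}
{\sc J.~Solymosi, G.~Tardos, }
{\em On the number of $k$-rich transformations, }
Proc. 23rd Annual Symposium on Computational Geometry, ACM, 2007, 227--231.

\bibitem{SzT}
{\sc E.~Szemer\'edi, W.T.~Trotter, }
{\em Extremal problems in discrete geometry, }
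Combinatorica {\bf 3} (1983), 381--392.

\bibitem{Xue}
{\sc B.~Xue, }
{\em Asymmetric estimates and the sum-product problems, }
arXiv:2005.09893.

\end{thebibliography}
\end{document}
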